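\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usetikzlibrary{cd}

\title{$K$-bad spheres and the Adams map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Zp}{\mathbf{Z}_{(p)}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\begin{abstract}
Bendersky and Thompson showed that if $p$ is an odd prime, $n\ge 2$ and $p-1$ divides $n-1$, then the completion of $S^{2n+1}$ at $p$-local complex $K$-theory is not simply connected, and the sphere is $K$-bad. We give a short proof. A nontrivial loop is obtained by completing a sphere bundle over a Moore space fiberwise and descending the result along an iterate of the Adams map. It is detected by the $e$-invariant of $\alpha_1$. The argument also covers $S^3$, a case they left open.
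\end{abstract}

\maketitle

\section{\bf $K$-completion and $K$-bad spaces}

Fix an odd prime $p$, and let $K$ be periodic complex $K$-theory localized at $p$. We write $M^k=S^{k-1}\cup_p e^k$ for the mod $p$ Moore space. All limits, fibers and totalizations are meant in the homotopy sense.

We use Bousfield's definition of completion \cite{Bo03}. Let $\G$ be the class of spaces $\Omega^\infty N$ with $N$ a $K$-module spectrum. A pointed map is a \emph{$\G$-equivalence} if it is an isomorphism on $\tilde N^*$ for all such $N$. The $K$-completion $\hat X_K$ of a pointed space $X$ is the totalization of a cosimplicial $\G$-resolution of $X$. A concrete model is given in Section~\ref{descent-section}.

\begin{definition}[Definition 8.3 of \cite{Bo03}]
A pointed space $X$ is $K$-complete if $X\to\hat X_K$ is an equivalence. It is $K$-good if $\hat X_K$ is $K$-complete, and $K$-bad otherwise.
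\end{definition}

By Proposition 8.5 of \cite{Bo03}, $X$ is $K$-good if and only if $X\to \hat X_K$ is a $\G$-equivalence.

The $K$-completions of odd spheres were studied by Bendersky and Thompson in \cite{BT00}. For $n\ge2$, the following gives the main theorem of their paper \cite{BT26}, where the case $n=1$ is left open.

\begin{theorem}\label{main}
Suppose $n\ge1$ and $(p-1)\mid(n-1)$. Then $\pi_1\widehat S^{2n+1}_K$ contains an element of order $p$, and $S^{2n+1}$ is $K$-bad.
\end{theorem}

The proof in \cite{BT26} completes the fiber sequence of a James--Hopf map on $QS^{2n+1}$. It uses the work of Mahowald and Thompson \cite{MT}, Bousfield's theorem on completions of fiber squares \cite{Bo03}, his computation of the $K$-theory of infinite loop spaces \cite{Bo96}, and the homotopy calculations of \cite{BT00}. We keep the idea of finding the loop as the boundary of a class in $\pi_2$, but need none of those results. The computational input consists of the following two classical facts.

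\begin{theorem}[Adams \cite{Ad}, Cohen--Neisendorfer \cite{CN}]\label{classical}\
\begin{enumerate}
\item The complex $e$-invariant of $\alpha_1\in\pi_{2p}S^3$ has order $p$ in $\Q/\Zp$.
\item There is a $K_*$-equivalence $A:M^{2p+1}\to M^3$.
\end{enumerate}
\end{theorem}

For (2), Cohen and Neisendorfer lift $\alpha_1$ to an element of order $p$ in $\pi_{2p}M^3$. An extension $A$ of that element over $M^{2p+1}$ is a $K_*$-equivalence by Section 12 of \cite{Ad}.

Several ideas used below have earlier sources. Fiberwise completion goes back to Bousfield and Kan \cite{BK}; see also \cite{DMN}. Theorem~\ref{descent} uses, in a fiberwise form, the principle that a map to a limit of injective spaces extends over the completion; compare Dror Farjoun and Ivanov \cite{FI}. The use of $\psi^p/p$ together with a second Adams operation on $K^{-1}$ is familiar from Bousfield's work \cite{Bo99}.

\section{\bf The fiberwise $K$-completion of a fibration}\label{descent-section}

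We work in the $\infty$-category $\mathcal S$ of unpointed spaces. Since $K$ is a structured ring spectrum \cite{EKMM}, the adjunction between spaces and $K$-modules gives a triple
\[
TX=\Omega^\infty(K\wedge X_+)
\]
on $\mathcal S$. Call a space \emph{injective} if it is a retract of $\Omega^\infty N$ for a structured $K$-module $N$. Examples are a point, $SU_{(p)}$, $K(\Zp,2)$ and $K(\Q,i)$. Indeed $SU$ is a retract of $U$, the space $\mathbf CP^\infty$ is a retract of $\Z\times BU$, and $K(\Q,i)$ is a factor of $\Omega^\infty\Sigma^iK_\Q$.

For pointed $X$ we have $\hat X_K\simeq\Tot T^{\bullet+1}X$, and for injective $Z$ the map $Z\to\Tot T^{\bullet+1}Z$ is an equivalence. These standard facts are checked in Lemma~\ref{model} of the appendix. Since $T$ inverts $K_*$-equivalences, it makes no difference whether the sphere in Theorem~\ref{main} is localized at $p$.

We identify a fibration $E\to B$ with the functor $B\to\mathcal S$ sending $b$ to the fiber $E_b$ \cite{Lu}. It is \emph{trivial} if it is equivalent over $B$ to a product $B\times Z$. Write $T_BE$ for the fibration with fibers $T(E_b)$. Limits of fibrations are also formed fiber by fiber, and both constructions commute with pullback. The \emph{fiberwise completion} of $E$ is $\Tot T_B^{\bullet+1}E$.

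\begin{lemma}\label{trivial}
Suppose the fibers of $E\to B$ are spheres $S^{2n+1}$, and some $x\in K^{-1}(E)$ restricts to a generator on each fiber. Then $T_BE$ is trivial.
\end{lemma}

\begin{proof}
The $K$-module $K\wedge E_+$ is the colimit over $b\in B$ of the modules $K\wedge (E_b)_+$. So the classes $1$ and $x$ define a natural transformation
\[
K\wedge(E_b)_+\longrightarrow K\vee\Sigma^{-1}K
\]
to a constant functor on $B$. It is an equivalence for each $b$. Now apply $\Omega^\infty$.
\end{proof}

When $T_BE$ is trivial, the fiberwise completion descends along any $K_*$-equivalence out of $B$, and so do suitable maps out of $E$.

\begin{theorem}\label{descent}
Let $\pi:E\to B$ be a fibration with $T_BE$ trivial, and let $f:B\to B'$ be a $K_*$-equivalence. Let $W$ be injective, and let $V$ be a fiber of a map $W_0\to W_1$ of injective spaces. Suppose given the homotopy commutative square on the left:
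\[
\begin{tikzcd}
E\arrow[r,"x"]\arrow[d,"f\pi"'] & W\arrow[d,"\phi"]\\
B'\arrow[r,"v"] & V
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
E'\arrow[r]\arrow[d] & W\arrow[d,"\phi"]\\
B'\arrow[r,"v"] & V.
\end{tikzcd}
\]
Then there is a homotopy commutative square as on the right, where $E'\to B'$ is a fibration such that $f^*E'$ is the fiberwise completion of $E$.
\end{theorem}

\begin{proof}
Let $\C(B)$ be the \emph{full} subcategory of the $\infty$-category of fibrations over $B$ whose objects are the trivial fibrations with injective fiber. Then
\begin{equation}\label{equivalence}
f^*:\C(B')\longrightarrow\C(B)
\end{equation}
is an equivalence of $\infty$-categories. It is plainly essentially surjective. On mapping spaces it is the restriction
\[
\Map(B'\times Z,Z')\longrightarrow\Map(B\times Z,Z'),
\]
which is an equivalence because $f\times Z$ is a $K_*$-equivalence and $Z'$ is injective. Consequently diagrams in $\C(B)$, and maps of such diagrams, descend to $\C(B')$.

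Since $T_BE$ is trivial, each $T_B^{s+1}E=T_B^s(T_BE)$ lies in $\C(B)$. Hence $T_B^{\bullet+1}E\simeq f^*Y^\bullet$ for a cosimplicial object $Y^\bullet$ of $\C(B')$. Let $E'=\Tot Y^\bullet$, formed among all fibrations over $B'$. Then $f^*E'$ is the fiberwise completion of $E$.

Put $P=B'\times_VW$. The left square gives a map $E\to f^*P$ over $B$, and we need a map $E'\to P$ over $B'$. Consider the following diagram $\{P_i\}_{i\in I}$ in $\C(B')$, where each entry stands for its product with $B'$:
\[
\begin{tikzcd}
*\arrow[r]\arrow[d] & *\arrow[d] & *\arrow[l]\arrow[d]\\
W_0\arrow[r] & W_1 & *\arrow[l]\\
W\arrow[r,"1"]\arrow[u] & W\arrow[u] & W.\arrow[l,"1"']\arrow[u]
\end{tikzcd}
\]
The middle row has limit $V$. The upper half is the cone on that row given by $v$, so it varies with the point of $B'$. The lower half is the cone given by $\phi$. Taking limits of the rows first shows that $\lim_iP_i\simeq P$.

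Thus we have a cone $E\to f^*P_i$. Applying $T_B^{\bullet+1}$ gives a map
\[
f^*Y^\bullet\simeq T_B^{\bullet+1}E\longrightarrow f^*T_{B'}^{\bullet+1}P_i
\]
of $(\Delta\times I)$-diagrams in $\C(B)$, with source constant in $i$. By (\ref{equivalence}) it descends to a map of diagrams $Y^\bullet\to T_{B'}^{\bullet+1}P_i$. The fibers of $P_i$ are injective, so the natural map $P_i\to\Tot T_{B'}^{\bullet+1}P_i$ is an equivalence. Passing to limits, we obtain
\[
E'=\Tot Y^\bullet\longrightarrow\lim_i\Tot T_{B'}^{\bullet+1}P_i\simeq\lim_iP_i\simeq P.\qedhere
\]
\end{proof}

\section{\bf An operation in the $K$-theory of a sphere bundle}

From now on $W=SU_{(p)}$. This space is $2$-connected with $\pi_3W=\Zp$, and $[X,W]=K^{-1}(X)$ for simply connected $X$.

\begin{theorem}\label{bundle}
Let $n\ge1$ and $m=n+p-1$. There exist
\begin{enumerate}
\item a map $\Phi:W\to W$ which is zero on $\pi_3$,
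\item an $S^{2n+1}$-bundle $\pi:E\to M^{2m+1}$, and
\item a class $x\in K^{-1}(E)$ restricting to a generator on each fiber,
\end{enumerate}
such that $\Phi x=\pi^*y$ for a nonzero $y\in K^{-1}(M^{2m+1})\cong\Z/p$.
\end{theorem}

\begin{proof}
Products vanish in $K^{-1}(X)=\tilde K^0(\Sigma X)$, so there the operation $\theta^k=(-1)^{k-1}\lambda^k$ satisfies $k\theta^k=\psi^k$. It is represented by a self-map of $U$, which induces a self-map of $W$. Under the Chern character it acts on $H^{2j+1}(X;\Q)$ as multiplication by $k^j$.

Put $r=p+1$. Let $\mu=(r-r^n)/(p-p^n)$ if $n\ge2$, and let $\mu=0$ if $n=1$. Then $\mu\in\Zp$, since $p$ divides $r-r^n$. In the $\Zp$-module $[W,W]=K^{-1}(W)$ define
\[
\Phi=(\theta^r-r^n\,\mathrm{id})-\mu\,(\theta^p-p^n\,\mathrm{id}).
\]
This operation acts on $H^{2j+1}(X;\Q)$ as multiplication by
\[
c_j=(r^j-r^n)-\mu(p^j-p^n).
\]
We have $c_1=c_n=0$, and in particular $\Phi$ is zero on $\pi_3W=K^{-1}(S^3)$. Since $\mu(p^m-p^n)$ is divisible by $p^2$, we also have
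\begin{equation}\label{valuation}
c_m\equiv r^n(r^{p-1}-1)\equiv-p\pmod{p^2}.
\end{equation}

Let $\alpha\in\pi_{2m}S^{2n+1}$ be the iterated suspension of $\alpha_1$. Pull back the unit tangent bundle of $S^{2n+2}$ along $\Sigma\alpha$ to obtain an $S^{2n+1}$-bundle $\rho:E_0\to S^{2m+1}$. Then
\[
E_0\simeq S^{2n+1}\cup_\beta e^{2m+1}\cup e^{2m+2n+2},\qquad
\beta=\partial(\Sigma\alpha)=\partial(\iota)\circ\alpha,
\]
where $\partial$ is the boundary map of the unit tangent bundle and $\iota$ generates $\pi_{2n+2}S^{2n+2}$. The Euler characteristic of $S^{2n+2}$ is $2$, so $\partial(\iota)$ has degree $\pm2$ and $\beta$ is stably $\pm2\alpha_1$.

The cohomology of $E_0$ is torsion free. Hence its Atiyah--Hirzebruch spectral sequence collapses and its Chern character is injective. Choose $x_0\in K^{-1}(E_0)$ restricting to a generator on the fiber, and a generator $y_0$ of $K^{-1}(S^{2m+1})$. Then
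\[
\ch x_0=h_n+e\,h_m,\qquad \ch\rho^*y_0=h_m,
\]
where $h_j$ generates $H^{2j+1}(E_0;\Zp)$ and $e\in\Q$ represents the $e$-invariant of $\beta$, up to a unit. It follows that
\[
\Phi x_0=e\,c_m\,\rho^*y_0 .
\]
By Theorem~\ref{classical}(1) and (\ref{valuation}), $e\,c_m$ is a unit of $\Zp$. The pinch map $M^{2m+1}\to S^{2m+1}$ is onto in $K^{-1}$, so we may take $E$, $x$ and $y$ to be the pullbacks along it of $E_0$, $x_0$ and $e\,c_my_0$.
\end{proof}

\section{\bf Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Write $S=S^{2n+1}$, and take $m,\Phi,E,x,y$ from Theorem~\ref{bundle}. Since $p-1$ divides $m-1$, a composite of suspensions of the Adams map $A$ is a $K_*$-equivalence
\[
f:M^{2m+1}\longrightarrow M^3 .
\]
Thus $y=f^*w$ for an essential map $w:M^3\to W$, and $\Phi x\simeq wf\pi$.

Let $V$ be the fiber of the map $W\to K(\Q,3)$ that induces the inclusion $\Zp\subset\Q$ on $\pi_3$. Then $V$ is simply connected, and
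\[
\pi_2V=\Q/\Zp,\qquad \pi_3V=0 .
\]
The map $\Phi$ lifts to $\phi:W\to V$, because it is zero on $\pi_3$ and $H^3(W;\Q)=\Hom(\pi_3W,\Q)$. The map $w$ lifts to $v:M^3\to V$, because $H^3(M^3;\Q)=0$. Moreover
\begin{equation}\label{injection}
v_*:\Z/p=\pi_2M^3\longrightarrow\pi_2V\quad\text{is injective.}
\end{equation}
Otherwise $v$ would be null on $S^2$ and would factor through $S^3$. As $\pi_3V=0$, this would make $v$ null, and hence $w$ null.

The maps $\phi x$ and $vf\pi$ from $E$ to $V$ become homotopic in $W$, so they differ by the action of an element of $H^2(E;\Q)$. This group is zero since $E$ is $2$-connected. Therefore $\phi x\simeq vf\pi$.

By Lemma~\ref{trivial} we may now apply Theorem~\ref{descent}. It gives a map of fiber sequences
\[
\begin{tikzcd}
\hat S_K\arrow[r]\arrow[d] & E'\arrow[r]\arrow[d] & M^3\arrow[d,"v"]\\
F\arrow[r] & W\arrow[r,"\phi"] & V,
\end{tikzcd}
\]
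where $F$ is the fiber of $\phi$ and all spaces are based at the image of the basepoint of $\hat S_K$. Since $W$ is $2$-connected, the boundary map $\pi_2V\to\pi_1F$ is an isomorphism. By naturality, the composite
\[
\Z/p=\pi_2M^3\xrightarrow{\ \partial\ }\pi_1\hat S_K\longrightarrow\pi_1F\cong\pi_2V=\Q/\Zp
\]
is the injection (\ref{injection}). So $\pi_1\hat S_K$ contains an element of order $p$, and $H^1(\hat S_K;\Q/\Zp)\ne0$.

Suppose $S$ were $K$-good. Then $S\to\hat S_K$ would be a $\G$-equivalence. The spaces $K(\Q,1)$ and $K(\Zp,2)$ are retracts of members of $\G$, so the outer groups in the exact sequence
\[
H^1(\hat S_K;\Q)\longrightarrow H^1(\hat S_K;\Q/\Zp)\longrightarrow H^2(\hat S_K;\Zp)
\]
would agree with those of $S$, which vanish. The middle group is nonzero, so $S$ is $K$-bad.
\end{proof}

Every $K_*$-equivalence is a $\G$-equivalence, so the last paragraph also shows that $K_*(S)\to K_*(\hat S_K)$ is not an isomorphism.

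\section{\bf Appendix}

We compare the unpointed triple $T$ with the pointed definition of completion. We use the following case of Theorem 6.5 of \cite{Bo03}, which says that weak resolutions compute completions. Let $X\to Y^\bullet$ be an augmented cosimplicial pointed space with each $Y^s$ equivalent to a member of $\G$. If $\tilde N^*(Y^\bullet)\to\tilde N^*(X)$ is a weak equivalence of simplicial graded groups for every $K$-module spectrum $N$, then $\hat X_K\simeq\Tot Y^\bullet$.

\begin{lemma}\label{model}
If $X$ is pointed, then $\hat X_K\simeq\Tot T^{\bullet+1}X$. If $Z$ is injective, then $Z\to\Tot T^{\bullet+1}Z$ is an equivalence.
\end{lemma}

\begin{proof}
The basepoint of $X$ makes $X\to T^{\bullet+1}X$ an augmented cosimplicial pointed space. Each $T^{s+1}X$ is equivalent to a member of $\G$, by translating its basepoint to zero. After applying the left adjoint $K\wedge(-)_+$, the counit of the adjunction supplies an extra codegeneracy of $K$-modules. Now $N^*(Y)$ is a functor of the $K$-module $K\wedge Y_+$, namely the graded group of module maps to $N$ in the homotopy category. Hence $N^*(T^{\bullet+1}X)\to N^*(X)$ has an extra degeneracy and is a weak equivalence. The same holds for reduced cohomology, which is a natural summand. This proves the first statement.

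If $Z=\Omega^\infty N$ for a structured $K$-module $N$, then $Z$ is a $T$-algebra. So $Z\to T^{\bullet+1}Z$ itself has an extra codegeneracy, and $Z\to\Tot T^{\bullet+1}Z$ is an equivalence. This property passes to retracts.
\end{proof}

\end{document}
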